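\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Eigenvalues of arbitrary multiplicity and an inverse spectral problem for the planar Dirichlet-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We construct connected planar domains whose Dirichlet-Laplacian has prescribed pure point spectrum with prescribed multiplicities. Let $A$ be a self-adjoint operator with a basis of eigenvectors, whose spectrum contains a half-line $[b,+\infty[$, $b\geq0$. We assume that all the eigenvalues exceed $b/K$, where $K\approx 2.539$ is the ratio of the first two Dirichlet eigenvalues of a disk, and that infinitely many distinct eigenvalues lie below each multiple one. We prove that $A$ is unitarily equivalent to the Dirichlet-Laplacian of a connected open subset of $\R^2$ with smooth boundary. The constant $K$ is optimal. In particular, a connected planar domain can have an isolated Dirichlet eigenvalue of infinite multiplicity. The proof rests on asymptotic expansions for domains joined by small windows, whose effects we make cancel exactly.

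\section{Introduction}

Our subject is an inverse problem for the Dirichlet-Laplacian in unbounded planar domains: to find a connected domain whose eigenvalues, together with their multiplicities, are all given in advance.

If $\Omega$ is an open subset of $\R^2$, we denote by $H_\Omega$ the self-adjoint operator in $L^2(\Omega)$ associated with the form $\int_\Omega|\nabla u|^2\,dx$ on $H^1_0(\Omega)$, and we set
\[
E_\lambda(\Omega)\equiv\ker(H_\Omega-\lambda)\,.
\]
Let $A$ be a self-adjoint operator in a separable Hilbert space. We assume that $A$ has {\it pure point spectrum}, {\it i.e.}, an orthonormal basis of eigenvectors. Up to unitary equivalence, $A$ is then determined by the set $\cS$ of its eigenvalues and by their multiplicities $m(\lambda)\in\{1,2,\dots,\infty\}$. We ask when $A$ is unitarily equivalent to $H_\Omega$ for a connected $\Omega$.

There are classical obstructions. A lowest eigenvalue of $H_\Omega$ must be simple. Moreover, Ashbaugh and Benguria \cite{AB} have proved that the first two eigenvalues of a bounded planar domain satisfy
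\begin{equation}\label{eq:PPW}
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}\leq K\equiv\frac{j_{1,1}^2}{j_{0,1}^2}\approx 2.539\,,
\end{equation}
with equality for disks. Here $j_{l,1}$ is the first positive zero of the Bessel function $J_l$.

\subsection{Laplacians with prescribed spectrum}

Colin de Verdi\`ere \cite{CdV87} has shown that a finite part of the spectrum of a closed manifold of dimension at least three can be prescribed, multiplicities included. For planar domains he has prescribed finitely many simple Neumann eigenvalues. Hempel, Seco, and Simon \cite{HSS} have prescribed the essential spectrum of the Neumann-Laplacian of a bounded irregular domain, and Hempel, Kriecherbauer, and Plankensteiner \cite{HKP} have also controlled a bounded part of the discrete spectrum. We refer to Behrndt and Khrabustovskyi \cite{BK} for a survey.

For the Dirichlet condition, the work closest to ours is that of Krej\v{c}i\v{r}\'{\i}k and Lotoreichik \cite{KL}. By joining cubes of growing size through shrinking windows, they have obtained a connected domain with spectrum $[0,+\infty[$, with an embedded eigenvalue, and without absolutely continuous spectrum.

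\subsection{Multiple eigenvalues in the plane}

In dimension two multiplicities are constrained by topology. By Cheng \cite{Ch} and Nadirashvili \cite{Na}, the multiplicity of the $k$-th eigenvalue of a bounded planar domain is bounded in terms of $k$ (see also B\'erard and Helffer \cite{BH}, and Chen, Long, and Zhang \cite{CLZ} for a recent sharp bound). Repeating a cell periodically does not produce an infinitely degenerate eigenvalue either, since smooth periodic planar waveguides have absolutely continuous spectrum (cf.~Sobolev and Walthoe \cite{SW}). To our knowledge, it was not known whether the Dirichlet-Laplacian of a connected planar domain can have an eigenvalue of infinite multiplicity.

We show that the multiplicity of an eigenvalue is free as soon as infinitely many eigenvalues lie below it. Our assumptions are the following:
\begin{gather}
\text{for some $b\geq0$, the spectrum of $A$ contains $[b,+\infty[$ and $\lambda>b/K$ for all $\lambda\in\cS$;}\label{H1}\\
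\text{if $\lambda\in\cS$ and $m(\lambda)\geq2$, then $\cS\cap\,]0,\lambda[$ is an infinite set.}\label{H2}
\end{gather}

\begin{theorem}\label{thm:main}
Let $A$ have pure point spectrum and let assumptions \eqref{H1} and \eqref{H2} hold. Then there exists a connected open set $\Omega\subseteq\R^2$ with boundary of class $C^\infty$ such that $H_\Omega$ is unitarily equivalent to $A$.
\end{theorem}

The constant $K$ in \eqref{H1} cannot be replaced by a larger one (cf.~Proposition \ref{prop:sharp} below). We single out two consequences. If $b=0$, then \eqref{H2} follows from \eqref{H1}. Since $0$ is never a Dirichlet eigenvalue, we obtain a characterization.

\begin{cor}
A self-adjoint operator with pure point spectrum, whose spectrum is $[0,+\infty[$, is unitarily equivalent to the Dirichlet-Laplacian of a connected planar domain if and only if $0$ is not one of its eigenvalues.
\end{cor}

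Next we take $b=5/2$ and $\cS=\{1+1/l\colon l\geq2\}\cup\{2\}\cup(\mathbb{Q}\cap[5/2,+\infty[)$, with $m(2)=\infty$ and all the other eigenvalues simple.

\begin{cor}
There exists a connected planar domain with smooth boundary whose Dirichlet-Laplacian has an eigenvalue of infinite multiplicity which is an isolated point of the spectrum.
\end{cor}

\subsection{Small windows and cancellation of the coupling}

We build $\Omega$ by attaching one bounded piece after another, as in \cite{HSS,KL}. At each step we restore the eigenvalues already fixed by a small deformation of the domain. This is possible under the transversality condition of Arnold \cite{Ar}, used in the manner of Colin de Verdi\`ere \cite{CdV87,CdV88}.

The main difficulty is to raise a multiplicity. Let $u_1,\dots,u_n$ be a basis of $E_\lambda(\Omega)$ and let $R$ be an adjacent domain with first eigenvalue $\lambda$ and first eigenfunction $\varphi>0$. If we open windows of length $2\eps\sqrt{t_j}$ at points $x_j$ of the common boundary, then the coupling between $\varphi$ and $u_1,\dots,u_n$ is, to leading order, a multiple of the vector
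\begin{equation}\label{eq:g}
\eps^2\sum_j t_j\,\partial_\nu\varphi(x_j)\,g(x_j)\,,\qquad g(x)\equiv\big(\partial_\nu u_1(x),\dots,\partial_\nu u_n(x)\big)\,.
\end{equation}
We need this vector to vanish, although the coefficients $t_j\partial_\nu\varphi(x_j)$ are positive. To this end we first insert at some of the windows a disk whose first two eigenvalues lie on opposite sides of $\lambda$. Such a disk reverses the direction of $g(x_j)$. Each disk uses up one eigenvalue below $\lambda$, which explains assumption \eqref{H2}.

\subsection{Organization of the paper}

In Section \ref{sec2} we reduce the eigenvalue problem to a finite dimensional one and we introduce transversality. Section \ref{sec3} contains the expansions for small windows. In Section \ref{sec4} we move finitely many eigenvalues into a given dense set, and in Section \ref{sec5} we raise multiplicities. In Section \ref{sec6} we pass to the limit and we prove that $K$ is optimal.

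\section{Preliminaries}\label{sec2}

\subsection{Classical notions of domain perturbation}

Functions are real valued and are extended by zero outside their domain. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^2)$, $\|\cdot\|$ for the norm of $H^1(\R^2)$, and $B_r$ for the open disk with center $0$ and radius $r$. A {\it smooth domain} is a bounded connected open set of class $C^\infty$.

A {\it free arc} of an open set $D$ is an open $C^\infty$ arc of $\partial D$ near which $D$ consists of exactly one side of the arc. We denote by $\nu$ the {\it inward} unit normal. Eigenfunctions are smooth up to free arcs. If $D$ is connected, then by unique continuation the normal derivative of a nonzero eigenfunction does not vanish identically on any free arc.

For open subsets of a fixed disk, we write $\Omega_n\to D$ if $H^1_0(\Omega_n)$ converges to $H^1_0(D)$ in the sense of Mosco. This means that each element of $H^1_0(D)$ is a strong limit of elements of $H^1_0(\Omega_n)$, and that weak limits of such elements along subsequences belong to $H^1_0(D)$. It is equivalent to the norm convergence of the resolvents in $L^2$. Hence it implies the convergence of the eigenvalues, counted with multiplicity, and of the spectral projections (cf., {\it e.g.}, Bucur and Buttazzo \cite{BB} and Henrot and Pierre \cite{HP}). One checks from the definition that $\Omega_n\to D$ in the following cases:
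\begin{itemize}
\item[(a)] $D$ is a smooth domain, $D\subseteq\Omega_n$, and the measure of $\Omega_n\setminus D$ tends to $0$;
\item[(b)] $\Omega_n\subseteq D$, and each compact subset of $D$ lies in $\Omega_n$ for $n$ large;
\item[(c)] $D\subseteq\Omega_n$, and $\Omega_n\setminus D$ shrinks to a finite set (which has zero capacity).
\end{itemize}
Moreover, $\Omega_n\to D$ implies $\Phi_n(\Omega_n)\to D$ if $\Phi_n\to\id$ in $C^1$.

Given vector fields $X_1,\dots,X_q\in C^\infty_c(\R^2,\R^2)$ and a small $p\in\R^q$, we consider the diffeomorphism $\Phi_p\equiv\id+\sum_a p_aX_a$. The eigenvalue equation in $\Phi_p(\Omega)$ with spectral parameter $z$ is transported to $\Omega$ by means of the form
\[
Q_{p,z}(u,v)\equiv\int\big(D\Phi_p^{-T}\nabla u\cdot D\Phi_p^{-T}\nabla v-z\,uv\big)\det D\Phi_p\,dx\,.
\]
The derivative of $Q_{p,\lambda}$ at $p=0$ in the direction of a field $X$ is
\[
T^\lambda_X(u,v)\equiv\int\Big((\nabla u\cdot\nabla v-\lambda uv)\operatorname{div}X-\nabla u\cdot(DX+DX^T)\nabla v\Big)dx\,.
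\]
We write $T^\lambda_p$ if $X=\sum_ap_aX_a$. If $u,v\in E_\lambda(D)$ and the support of $X$ meets $\partial D$ only in free arcs, then an integration by parts gives Hadamard's formula
\begin{equation}\label{eq:Had}
T^\lambda_X(u,v)=\int_{\partial D}\partial_\nu u\,\partial_\nu v\;X\cdot\nu\,d\sigma\,.
\end{equation}

Let $D$ be bounded and open. We say that a finite set $\Lambda$ of eigenvalues of $H_D$ is {\it transversal} for $D$ if every family of symmetric bilinear forms on the spaces $E_\lambda(D)$, $\lambda\in\Lambda$, is equal to $(T_X^\lambda)_{\lambda\in\Lambda}$ for some $X\in C^\infty_c(\R^2,\R^2)$. We can then choose $X_1,\dots,X_q$ so that $p\mapsto(T^\lambda_p)_{\lambda\in\Lambda}$ is an isomorphism onto the space of such families. We call these fields {\it controls}. They can be supported in any given neighborhood of $\overline D$.

Let $(u^\lambda_i)_i$ be a basis of $E_\lambda(D)$ and consider the functions
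\begin{equation}\label{eq:prod}
\partial_\nu u^\lambda_i\,\partial_\nu u^\lambda_j\,,\qquad\lambda\in\Lambda\,,\ i\leq j\,.
\end{equation}
If they are linearly independent on a union of free arcs, then \eqref{eq:Had} shows that $\Lambda$ is transversal, with controls supported near those arcs. If $D$ is a smooth domain, then $\Lambda$ is transversal if and only if they are linearly independent on $\partial D$. In particular, a single simple eigenvalue of a smooth domain is transversal.

\subsection{A finite dimensional formulation of the eigenvalue problem}

We fix a bounded open set $D$, an eigenvalue $\lambda$ of $H_D$, and fields $X_1,\dots,X_q$. Let $\Pi$ be the orthogonal projection of $L^2(\R^2)$ onto $E\equiv E_\lambda(D)$. For an open set $\Omega$ we set $Y\equiv\{y\in H^1_0(\Omega)\colon\Pi y=0\}$ and
\[
\mathrm{res}(v)\equiv\sup\{|Q_{p,z}(v,y)|\colon y\in Y\,,\ \|y\|\leq1\}\qquad\forall v\in H^1_0(\Omega)\,.
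\]

\begin{lem}\label{lem:red}
Let $(\Omega,p,z)$ be close enough to $(D,0,\lambda)$. Then for each $u\in E$ there exists a unique $\hat u\in H^1_0(\Omega)$ with $\Pi\hat u=u$ and $\mathrm{res}(\hat u)=0$. If $F^\lambda(u,v)\equiv Q_{p,z}(\hat u,\hat v)$ for $u,v\in E$, then the following statements hold.
\begin{itemize}
\item[(i)] The map $u\mapsto\hat u\circ\Phi_p^{-1}$ is an isomorphism from the kernel of $F^\lambda$ onto $E_z(\Phi_p(\Omega))$.
\item[(ii)] If $\tilde u,\tilde v\in H^1_0(\Omega)$, $\Pi\tilde u=u$, and $\Pi\tilde v=v$, then, with a uniform constant $C$,
\[
\|\hat u-\tilde u\|\leq C\,\mathrm{res}(\tilde u)\,,\qquad|F^\lambda(u,v)-Q_{p,z}(\tilde u,\tilde v)|\leq C\,\mathrm{res}(\tilde u)\,\mathrm{res}(\tilde v)\,.
\]
\item[(iii)] The function $\hat u\in H^1(\R^2)$ and the form $F^\lambda$ depend continuously on $(\Omega,p,z)$ and smoothly on $(p,z)$. At $(D,0,\lambda)$ we have $\hat u=u$, and for $\Omega=D$ we have
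\begin{equation}\label{eq:F0}
F^\lambda=T^\lambda_p-(z-\lambda)(\cdot,\cdot)+O\big(|p|^2+|z-\lambda|^2\big)\,.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We first note that, if $\Omega_n\to\Omega$ and all these sets are close to $D$, then each $v\in H^1_0(\Omega)$ is a strong limit of functions $v_n\in H^1_0(\Omega_n)$ with $\Pi v_n=\Pi v$. Indeed, $H^1_0(\Omega_n)$ contains functions close to a basis of $E$, which we can use to correct the projection.

We claim that $\|y\|\leq C\,\mathrm{res}(y)$ for all $y\in Y$. Otherwise there are $(\Omega_n,p_n,z_n)\to(D,0,\lambda)$ and $y_n\in H^1_0(\Omega_n)$ with $\Pi y_n=0$, $\|y_n\|=1$, and $\mathrm{res}(y_n)\to0$. A weak limit $y$ belongs to $H^1_0(D)$, satisfies $\Pi y=0$, and is $Q_{0,\lambda}$-orthogonal to $H^1_0(D)\cap\ker\Pi$. It is also $Q_{0,\lambda}$-orthogonal to $E$. Hence $y\in E$, and so $y=0$. Thus $y_n\to0$ in $L^2$, and $Q_{p_n,z_n}(y_n,y_n)\to0$ gives $\|y_n\|\to0$, a contradiction.

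Since $Q_{p,z}$ is symmetric, it defines an isomorphism from $Y$ onto its dual. This yields the existence and uniqueness of $\hat u$ and its smoothness in $(p,z)$. Each element of $H^1_0(\Omega)$ has a unique decomposition $\hat u+y$ with $y\in Y$, and the two summands are $Q_{p,z}$-orthogonal. Statements (i) and (ii) follow.

If $(\Omega_n,p_n,z_n)\to(\Omega,p,z)$, we approximate $\hat u$ strongly by $\tilde u_n\in H^1_0(\Omega_n)$ with $\Pi\tilde u_n=u$. By taking weak limits of the test functions we see that $\mathrm{res}(\tilde u_n)\to0$, and continuity follows by (ii). Finally, \eqref{eq:F0} follows by (ii) with $\tilde u=u$ and $\tilde v=v$.
\end{proof}

We identify $\hat u$ with $\hat u\circ\Phi_p^{-1}$, and we write $\partial_\nu\hat u(x)$ for the normal derivative of the latter function at $\Phi_p(x)$. If $\Omega$ coincides with $D$ near a free arc, then by elliptic regularity $\partial_\nu\hat u\to\partial_\nu u$ locally uniformly on that arc as $(\Omega,p,z)\to(D,0,\lambda)$.

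We shall use Brouwer's Theorem in the following form. Let continuous maps $G_n$ from a neighborhood of $\xi\in\R^q$ to $\R^q$ converge uniformly to a map $G$ such that $G(\xi)=0$ and $DG(\xi)$ is invertible. Then for $n$ large $G_n$ has a zero $\xi_n$, and we can take $\xi_n\to\xi$.

\begin{lem}\label{lem:stab}
Let $\Lambda$ be transversal for $D$, with controls $X_1,\dots,X_q$. Let $\Omega_n\to D$, and let $z_{\lambda,n}\to\lambda$ for each $\lambda\in\Lambda$. Then there exist $p_n\to0$ such that, for $n$ large,
\[
\dim E_{z_{\lambda,n}}\big(\Phi_{p_n}(\Omega_n)\big)=\dim E_\lambda(D)\qquad\forall\lambda\in\Lambda\,.
\]
These eigenspaces converge in $H^1$ to those of $D$, and $\{z_{\lambda,n}\}_{\lambda\in\Lambda}$ is transversal for $\Phi_{p_n}(\Omega_n)$ with the same controls.
\end{lem}

\begin{proof}
Let $G_n(p)$ be the family of the forms $F^\lambda$ at $(\Omega_n,p,z_{\lambda,n})$. By Lemma \ref{lem:red} (iii) and Brouwer's Theorem, $G_n$ has a zero $p_n\to0$. Then we apply Lemma \ref{lem:red} (i). Transversality persists because $T^z_X(u,v)$ is continuous in $z$ and in $u,v\in H^1$.
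\end{proof}

\section{Asymptotic expansions in a domain with small windows}\label{sec3}

Let $D$ be a finite union of disjoint smooth domains and rectangles, which we call {\it pieces}. Let $x_j$ be finitely many distinct points, each interior to a smooth arc along which two pieces touch. Let $\Sigma_j$ be the open subarc with midpoint $x_j$ and length $2\eps\sqrt{t_j}$, and set
\[
D_{\eps,t}\equiv D\cup\bigcup_j\Sigma_j\,.
\]
The parameters $t_j$ vary in a compact subset of $]0,+\infty[$, and all the estimates of this section are uniform in $t$. The open set $D_{\eps,t}$ depends continuously on $t$, since a small change of $t$ is produced by a diffeomorphism close to the identity. By (c), it converges to $D$ as $\eps\to0$.

We denote by $Nh$ the sum of the inward normal derivatives of $h$ from the two sides of an arc. If $h$ belongs to the domain of $H_D$ and is of class $W^{2,4}$ on each side near the points $x_j$, then Green's formula reads
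\begin{equation}\label{eq:Green}
Q_{0,\lambda}(h,v)=\big((H_D-\lambda)h,v\big)-\sum_j\int_{\Sigma_j}Nh\,v\,d\sigma\qquad\forall v\in H^1_0(D_{\eps,t})\,.
\end{equation}

The order $\eps^2$ of the effect of a small window is classical (cf.~Gadyl'shin \cite{Ga}). We need expansions which include the deformation $\Phi_p$, and we prove them by adapting the capacitary correctors of Courtois \cite{Co} and of Abatangelo, Felli, Hillairet, and L\'ena \cite{AFHL}. We set $\ell_j(v)\equiv\int_{\Sigma_j}v\,d\sigma$ and we define $W_j\in H^1_0(D_{\eps,t})$ by
\[
\int\nabla W_j\cdot\nabla v\,dx=\ell_j(v)\qquad\forall v\in H^1_0(D_{\eps,t})\,.
\]

\begin{lem}\label{lem:W}
We have
\begin{equation}\label{eq:trace}
\int_{\Sigma_j}|v|\,d\sigma\leq C\eps\,\|\nabla v\|_{L^2(x_j+B_{C\eps})}\qquad\forall v\in H^1_0(D_{\eps,t})\,.
\end{equation}
Moreover, there exists an absolute constant $\tau>0$ such that, as $\eps\to0$,
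\[
\|W_j\|=O(\eps)\,,\qquad\|W_j\|_{L^2}=o(\eps)\,,\qquad\ell_j(W_i)=\tau\eps^2t_j\delta_{ij}+o(\eps^2)\,.
\]
\end{lem}

\begin{proof}
The function $v$ vanishes on the arc on both sides of the window. Hence \eqref{eq:trace} follows from the trace and Friedrichs inequalities after a dilation by $1/\eps$. It implies that $W_j/\eps$ is bounded in $H^1$. A weak limit of $W_j/\eps$ belongs to $H^1_0(D)$ and is orthogonal to $H^1_0(D)$ for the Dirichlet integral. It is therefore zero, and $\|W_j\|_{L^2}=o(\eps)$.

Let $0\leq\chi\leq1$ be a fixed cut-off function which equals $1$ near $x_j$ and vanishes near the other points. For $i\neq j$, we test the equation of $W_i$ with $\chi^2W_i$ and we obtain $\|\chi\nabla W_i\|_{L^2}\leq C\|W_i\|_{L^2}=o(\eps)$. Then \eqref{eq:trace} gives $\ell_j(W_i)=o(\eps^2)$.

Next, $\ell_j(W_j)$ is the maximum of $2\ell_j(v)-\|\nabla v\|_{L^2}^2$. By taking $v=\chi W_j$, we see that the maximum changes by $o(\eps^2)$ if $v$ is required to be supported in a fixed neighborhood of $x_j$. We take as neighborhood a disk of radius $\delta$ in the coordinates given by arc length and signed distance from the arc. These coordinates change the Dirichlet integral by a factor $1+O(\delta)$. By scaling, the restricted maximum equals
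\[
(1+O(\delta))\,\eps^2t_j\,\tau\big(\delta/(\eps\sqrt{t_j})\big)\,,
\]
where $\tau(\varrho)$ is the corresponding maximum for a straight window of length $2$ in $B_\varrho$. The function $\tau(\cdot)$ is positive, nondecreasing, and bounded by \eqref{eq:trace}. We let $\tau$ be its limit at infinity, and we let first $\eps$ and then $\delta$ tend to $0$.
\end{proof}

To describe how an eigenfunction spreads into another piece $P$, we use the Poisson kernel. Let $\mathcal R$ be the operator which inverts $H_P-\lambda$ on $E_\lambda(P)^\perp$ and vanishes on $E_\lambda(P)$. If $\partial P$ is smooth near $x$, we define $\cP_\lambda^P(x,\cdot)\in L^{4/3}(P)$ by
\[
\int_P\cP^P_\lambda(x,y)f(y)\,dy=\partial_\nu(\mathcal Rf)(x)\qquad\forall f\in L^4(P)\,.
\]
This function is smooth up to the smooth part of $\partial P\setminus\{x\}$, where it vanishes. If $P$ is a smooth domain, then $\cP^P_0$ is the harmonic Poisson kernel, and $\cP^P_\lambda-\cP^P_0$ is the sum of $\lambda\mathcal R\cP_0^P$ and of an element of $E_\lambda(P)$. Hence
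\begin{equation}\label{eq:Poisson}
\cP^P_\lambda(x,\cdot)-\cP^P_0(x,\cdot)\in W^{2,4/3}(P)\,.
\end{equation}
In particular, the normal derivative of this difference is integrable on $\partial P$. On the other hand, it is classical that $\partial_\nu\cP^P_0(x,y)$ is comparable to $|x-y|^{-2}$ for $y\in\partial P$ close to $x$.

\begin{prop}\label{prop:win}
Let $\lambda$ be an eigenvalue of $H_D$, and let $\hat u$ and $F^\lambda$ be as in Lemma \ref{lem:red} with $\Omega=D_{\eps,t}$. Let $\eta\equiv|p|+|z-\lambda|$. Then the following statements hold as $\eps,\eta\to0$.
\begin{itemize}
\item[(i)] For all $u,v\in E_\lambda(D)$,
\[
F^\lambda(u,v)=T^\lambda_p(u,v)-(z-\lambda)(u,v)-\tau\eps^2\sum_jt_jNu(x_j)Nv(x_j)+o(\eps^2+\eta)\,.
\]
\item[(ii)] If $\eta=O(\eps^2)$ and $u\in E_\lambda(D)$ vanishes on a piece $P$, then
\[
\eps^{-2}\hat u-\tau\sum_{x_j\in\partial P}t_jNu(x_j)\,\cP^P_\lambda(x_j,\cdot)\to0
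\]
in $L^{4/3}(P)$, and locally in $C^1$ up to the free arcs of $D$ contained in $\partial P$.
\end{itemize}
\end{prop}

\begin{proof}
Let $W_u\equiv\sum_jNu(x_j)W_j$. By \eqref{eq:Green}, \eqref{eq:trace}, and the continuity of $Nu$,
\[
Q_{0,\lambda}(u,y)=-\sum_jNu(x_j)\ell_j(y)+o(\eps)\|y\|\qquad\forall y\in H^1_0(D_{\eps,t})\,.
\]
Then Lemma \ref{lem:W} gives $Q_{0,\lambda}(u+W_u,y)=o(\eps)\|y\|$. Since $Q_{0,\lambda}(u,v)=0$, we also have
\[
Q_{0,\lambda}(u+W_u,v+W_v)=Q_{0,\lambda}(W_u,v)+o(\eps^2)=-\tau\eps^2\sum_jt_jNu(x_j)Nv(x_j)+o(\eps^2)\,.
\]
As $\|\Pi W_u\|=o(\eps)$, both relations remain true with $\tilde u\equiv u+W_u-\Pi W_u$ in place of $u+W_u$, and similarly for $v$. It follows that $\mathrm{res}(\tilde u)=o(\eps)+O(\eta)$. Moreover,
\[
(Q_{p,z}-Q_{0,\lambda})(\tilde u,\tilde v)=T^\lambda_p(u,v)-(z-\lambda)(u,v)+O(\eta\eps+\eta^2)\,.
\]
Statement (i) now follows by Lemma \ref{lem:red} (ii).

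If $\eta=O(\eps^2)$, the same lemma gives $\|\hat u-u-W_u\|=o(\eps)$. In particular, the norm of $\hat u$ in $H^1(P)$ is $O(\eps)$. Let $f$ have norm $1$ in $L^4(P)$ and let $h\equiv\mathcal Rf$. Then $h$ is bounded in $H^1_0(P)$, and in $C^{1,1/2}$ near the points $x_j$. Since $\Pi h=0$, we have $Q_{p,z}(h,\hat u)=0$, and so $Q_{0,\lambda}(h,\hat u)=O(\eps^3)$. Since $\Pi\hat u$ vanishes on $P$, the function $\hat u$ is orthogonal to $E_\lambda(P)$. Thus \eqref{eq:Green} and Lemma \ref{lem:W} yield
\[
(f,\hat u)=\sum_j\int_{\Sigma_j}Nh\,\hat u\,d\sigma+O(\eps^3)=\tau\eps^2\sum_{x_j\in\partial P}t_jNu(x_j)\,\partial_\nu h(x_j)+o(\eps^2)\,,
\]
uniformly in $f$. This is the convergence in $L^{4/3}(P)$. Near a free arc, $\hat u$ has zero boundary values and solves an elliptic equation whose coefficients converge in $C^\infty$. Local elliptic estimates give the convergence in $C^1$.
\end{proof}

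\begin{cor}\label{cor:win}
Let $\Lambda$ be transversal for $D$ and let $t_j=1$ for all $j$. Then there exist $p_\eps=O(\eps^2)$ such that, for $\eps$ small, each $\lambda\in\Lambda$ has the same multiplicity in $\Phi_{p_\eps}(D_{\eps,t})$ as in $D$, and $\Lambda$ is transversal for $\Phi_{p_\eps}(D_{\eps,t})$.
\end{cor}

\begin{proof}
We take $z=\lambda$ and $p=\eps^2p'$. By Proposition \ref{prop:win} (i), the family $(\eps^{-2}F^\lambda)_{\lambda\in\Lambda}$ converges locally uniformly to an affine bijective function of $p'$. We conclude as in Lemma \ref{lem:stab}.
\end{proof}

\section{Prescription of finitely many simple eigenvalues}\label{sec4}

\subsection{Small extensions of a domain}

Let $\Lambda$ be transversal for a smooth domain $\Omega$. Let $0<r<\rho(\Omega)\equiv\max_{x\in\overline\Omega}|x|$, let $k\geq1$, and let $\delta>0$. We say that a smooth domain $\Omega'$ is an {\it $(r,k,\delta)$-extension} of $(\Omega,\Lambda)$ if the following conditions hold:
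\begin{itemize}
\item[(E1)] $\Omega'=\Phi(\Omega^+)$, where $\Omega^+\supseteq\Omega$, $\Omega^+\cap B_r=\Omega\cap B_r$, and $\Phi$ is a $C^\infty$ diffeomorphism of $\R^2$ such that $\Phi-\id$ has compact support and $C^k$ norm less than $\delta$;
\item[(E2)] $\Lambda$ is transversal for $\Omega'$, and for $\lambda\in\Lambda$ each $L^2$-normalized element of $E_\lambda(\Omega)$ has $L^2$ distance less than $\delta$ from $E_\lambda(\Omega')$.
\end{itemize}
We say that a property is {\it achieved by a small extension} if, for all such $r$, $k$, and $\delta$, some $(r,k,\delta)$-extension has it. A finite succession of small extensions is again a small extension: it suffices to perform each of them with a slightly larger $r$ and a sufficiently small $\delta$.

We denote by $U$ the unbounded component of $\R^2\setminus(\overline\Omega\cup\overline{B_r})$. A point of $\partial\Omega$ is {\it accessible} if near it the exterior of $\Omega$ is contained in $U$. A point of $\overline\Omega$ farthest from the origin is accessible. Everything that we attach to $\Omega$ will lie in $U$. We shall use two elementary operations.

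\smallskip
{\it Adding arms.} We take a finite tree of smooth arcs in $U$, rooted at an accessible point, and we add to $\Omega$ a thin neighborhood of the tree so as to obtain a smooth domain. At each tip, we may require the new boundary to contain a short piece of a given line or circle transverse to the tree. As the thickness tends to $0$, the new domain converges to $\Omega$ by (a). We then apply Lemma \ref{lem:stab}, with controls supported so close to $\overline\Omega$ that the tips do not move.

\smallskip
{\it Rounding.} Let $D$ consist of $\Omega$ and of further pieces with pairwise disjoint closures, each of which touches $\Omega$ along short arcs carrying the windows. Then $D_{\eps,t}$ is connected, but it has slits and possibly corners. We remove thin neighborhoods of the slits and of the corners from the new pieces only. In this way we obtain smooth domains which contain $\Omega$, coincide with $D_{\eps,t}$ outside those neighborhoods, and converge to $D_{\eps,t}$ by (b). If $\Phi$ is a diffeomorphism and a set of eigenvalues is transversal for $\Phi(D_{\eps,t})$, we apply Lemma \ref{lem:stab} to the images of these domains under $\Phi$.

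\smallskip
In both operations the transversal eigenvalues keep their values and multiplicities and remain transversal. The other eigenvalues below any fixed level change as little as we wish, and so do the spectral projections.

\subsection{Enlarging a transversal set}

\begin{prop}\label{prop:simple}
Let $\Lambda$ be transversal for a smooth domain $\Omega$, and let $M>\max\Lambda$ be in the resolvent set of $H_\Omega$. Let $Z\subseteq\R$ be dense in a neighborhood of each eigenvalue of $H_\Omega$ in $]0,M[\,\setminus\Lambda$. Then the following can be achieved by a small extension $\Omega'$.
\begin{itemize}
\item[(i)] The elements of $\Lambda$ keep their multiplicities. The other eigenvalues of $H_{\Omega'}$ below $M$ are simple and belong to $Z$.
\item[(ii)] The set of all the eigenvalues below $M$ is transversal for $\Omega'$.
\item[(iii)] The eigenvalues below $M$, counted with multiplicity, and the spectral projection on $]0,M[$ are as close as we wish to those of $H_\Omega$.
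\end{itemize}
\end{prop}

\begin{proof}
We describe a step which either splits an eigenvalue in $]0,M[\,\setminus\Lambda$, or moves a simple one into $Z$ and adds it to $\Lambda$. Small changes do not merge distinct eigenvalues. Hence the proposition follows by repeating this step a bounded number of times.

By adding an arm, we can assume that $\partial\Omega$ contains a segment and that $\Omega\cup B_r$ lies on one side of the line through this segment. Let $\mu\in\,]0,M[\,\setminus\Lambda$ be an eigenvalue of multiplicity $n$. We choose an interior point $x_0$ of the segment and an orthonormal basis $\psi_1,\dots,\psi_n$ of $E_\mu(\Omega)$ such that $\partial_\nu\psi_1(x_0)\neq0$ and $\partial_\nu\psi_i(x_0)=0$ for $i\geq2$.

On the other side of the line we place a rectangle $P$, which in suitable coordinates is $]0,w[\,\times\,]0,L[$, with $x_0=(w/2,0)$. We take $w$ so small that the base of $P$ lies in the segment, that $\pi^2/w^2>M$, and that the functions \eqref{eq:prod} are linearly independent on $S\equiv\partial\Omega\setminus\overline P$. For $\lambda<M$, separation of variables shows that the normal derivative of $\cP^P_\lambda(x_0,\cdot)$ at the point $(0,y)$ is
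\[
k_\lambda(y)\equiv\frac{2\pi}{w^2}\sum_{l=1}^\infty l\sin\frac{l\pi}{2}\;\frac{\sinh(\kappa_l(L-y))}{\sinh(\kappa_lL)}\,,\qquad\kappa_l\equiv\Big(\frac{l^2\pi^2}{w^2}-\lambda\Big)^{1/2}.
\]
As $L\to+\infty$, $k_\lambda$ converges locally uniformly in $]0,+\infty[$ to a function which is asymptotic to $2\pi w^{-2}e^{-\kappa_1y}$ as $y\to+\infty$. Distinct values of $\lambda$ give distinct exponents $\kappa_1$. Hence we can fix $L$ so that
\begin{equation}\label{eq:indep}
\text{the functions $k_\lambda^2$, $\lambda\in\Lambda\cup\{\mu\}$, are linearly independent.}
\end{equation}

We open a window at $x_0$ in $D\equiv\Omega\cup P$, and we denote by $G_\eps$ the set $\Phi_{p_\eps}(D_{\eps,t})$ of Corollary \ref{cor:win}. If for arbitrarily small $\eps$ the $n$ eigenvalues of $G_\eps$ near $\mu$ are not all equal, then rounding completes the step.

Otherwise they have a common value $\mu_\eps$, and $F^\mu=0$ for $z=\mu_\eps$. Proposition \ref{prop:win} (i) then gives $\mu_\eps-\mu=O(\eps^2)$. We normalize the eigenfunctions $\hat\psi_i$ in $L^2(G_\eps)$, which changes them by factors tending to $1$, and we set
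\[
\mathcal L(X)\equiv T^{\mu_\eps}_X(\hat\psi_1,\hat\psi_1)-T^{\mu_\eps}_X(\hat\psi_2,\hat\psi_2)\,.
\]
Here and below, the terms with $\hat\psi_2$ are omitted if $n=1$.

We claim that for $\eps$ small $\mathcal L$ is not a linear combination of the functionals $X\mapsto T^\lambda_X(\hat u_i^\lambda,\hat u_j^\lambda)$, $\lambda\in\Lambda$. If it were along a sequence $\eps\to0$, then \eqref{eq:Had} would give
\begin{equation}\label{eq:rel}
(\partial_\nu\hat\psi_1)^2-(\partial_\nu\hat\psi_2)^2=\sum_{\lambda\in\Lambda}\sum_{i\leq j}a^\lambda_{ij}(\eps)\,\partial_\nu\hat u^\lambda_i\,\partial_\nu\hat u^\lambda_j
\end{equation}
on all free arcs. By the linear independence on $S$ the coefficients are bounded, and we can assume that they converge. We divide \eqref{eq:rel} by $\eps^4$ and we pass to the limit on a long side of $P$ by Proposition \ref{prop:win} (ii). We find that $(\partial_\nu\psi_1(x_0))^2k_\mu^2$ is a linear combination of the functions $k_\lambda^2$, $\lambda\in\Lambda$. This contradicts \eqref{eq:indep}.

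We fix a small $\eps$. By the claim, there exists a field $X$ such that $\mathcal L(X)\neq0$ and $T^\lambda_X=0$ on $E_\lambda(G_\eps)$ for all $\lambda\in\Lambda$. If $n=1$, this shows that $\Lambda\cup\{\mu_\eps\}$ is transversal for $G_\eps$. We round $G_\eps$, and in doing so we use Lemma \ref{lem:stab} to move $\mu_\eps$ to a nearby point of $Z$.

If $n\geq2$, we add $X$ to the controls of $\Lambda$, with a coefficient $s$. By \eqref{eq:F0} and the Implicit Function Theorem, there exists $p(s)=O(s^2)$ such that deforming $G_\eps$ by $\id+sX+\sum_ap_a(s)X_a$ preserves the elements of $\Lambda$ with their multiplicities. The form associated with $\mu_\eps$ by Lemma \ref{lem:red} is
\[
sT_X^{\mu_\eps}-(z-\mu_\eps)(\cdot,\cdot)+O\big(s^2+|z-\mu_\eps|^2\big)\,.
\]
Since $\mathcal L(X)\neq0$, the form $T_X^{\mu_\eps}$ is not a multiple of the scalar product. Therefore the displayed form does not vanish for small $s\neq0$ and $z$ near $\mu_\eps$, and so $\mu_\eps$ splits. The set $\Lambda$ remains transversal by continuity, and rounding completes the step.
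\end{proof}

\section{Construction of multiple eigenvalues}\label{sec5}

From now on we assume \eqref{H1} and \eqref{H2}. In particular, $\cS$ is dense in $[b,+\infty[$. We say that a pair $(\Omega,\Lambda)$ is {\it admissible} if
\begin{itemize}
\item $\Omega$ is a smooth domain and $\Lambda\subseteq\cS$ is transversal for $\Omega$;
\item $\dim E_\lambda(\Omega)\leq m(\lambda)$ for all $\lambda\in\Lambda$;
\item all the eigenvalues of $H_\Omega$ which are not in $\Lambda$ are larger than $b$.
\end{itemize}

\subsection{Reversing the sign of the normal derivatives}

\begin{lem}\label{lem:disk}
Let $P$ be a disk and let $\lambda_1(P)<\lambda<\lambda_2(P)$. Then there exists $\theta_0\in\,]0,\pi]$ such that $\partial_\nu\cP^P_\lambda(x,y)<0$ whenever $x,y\in\partial P$ are at angular distance $\theta_0$.
\end{lem}

\begin{proof}
We can assume that $P=B_1$, $x=1$, and $\lambda=\omega^2$ with $j_{0,1}<\omega<j_{1,1}$. Then $J_0(\omega)<0<J_1(\omega)$. Separation of variables gives
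\[
\int_{-\pi}^{\pi}\cP^P_\lambda(1,\varrho e^{i\theta})(1-\cos\theta)\,d\theta=\frac{J_0(\omega\varrho)}{J_0(\omega)}-\frac{J_1(\omega\varrho)}{J_1(\omega)}\qquad\forall\varrho\in\,]0,1[\,.
\]
We divide by $1-\varrho$ and we let $\varrho\to1$. We can pass to the limit under the integral by \eqref{eq:Poisson} and because $\cP_0^P(1,\varrho e^{i\theta})(1-\cos\theta)/(1-\varrho)$ is bounded. Since $J_0'=-J_1$ and $\omega J_1'(\omega)=\omega J_0(\omega)-J_1(\omega)$, we obtain
\[
\int_{-\pi}^{\pi}\partial_\nu\cP^P_\lambda(1,e^{i\theta})(1-\cos\theta)\,d\theta=\omega\bigg(\frac{J_1(\omega)}{J_0(\omega)}+\frac{J_0(\omega)}{J_1(\omega)}\bigg)-1<0\,.
\]
The integrand is even in $\theta$, and the lemma follows.
\end{proof}

We say that $n+1$ vectors of $\R^n$ are {\it balanced} if any $n$ of them are linearly independent and some linear combination of all of them with positive coefficients vanishes. This property is stable under small perturbations and under multiplication of each vector by a positive number. Given a basis of $E_\lambda(\Omega)$, we define $g$ as in \eqref{eq:g}.

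\begin{lem}\label{lem:bal}
Let $(\Omega,\Lambda)$ be admissible. Let $\lambda\in\Lambda$, $m(\lambda)\geq2$, and $n\equiv\dim E_\lambda(\Omega)$. By a small extension we can obtain an admissible pair $(\Omega',\Lambda')$, with $\Lambda\subseteq\Lambda'$ and unchanged multiplicities on $\Lambda$, such that the values of $g$ at some $n+1$ accessible points of $\partial\Omega'$ are balanced.
\end{lem}

\begin{proof}
The set $\cS\cap\,]\lambda/K,\lambda[$ is infinite. For $\lambda>b$ this follows by density. For $\lambda\leq b$ it follows by \eqref{H2}, because all the elements of $\cS$ exceed $b/K\geq\lambda/K$. We choose distinct elements $\mu_0,\dots,\mu_n$ of this set, and disks $P_0,\dots,P_n$ with disjoint closures contained in $U$ and with $\lambda_1(P_j)=\mu_j$. By excluding finitely many values, we can assume that no $\mu_j$ is an eigenvalue of $H_\Omega$ and that no $H_{P_j}$ has an eigenvalue in $\Lambda$. We note that
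\[
\lambda_2(P_j)=K\mu_j>\max\{\lambda,b\}\,.
\]
We add to $\Omega$ arms whose tips touch each $P_j$ along an arc $\Gamma_j$, of angular size less than the angle $\theta_0$ given by Lemma \ref{lem:disk} for $P_j$. We still denote the new domain by $\Omega$. Its controls vanish near the disks.

By unique continuation, the set of the points of $\Gamma_j$ at which $g$ lies in a given hyperplane is closed and has empty interior. Hence we can choose, one after another, interior points $x_j$ of $\Gamma_j$ such that any $n$ of the vectors $g(x_0),\dots,g(x_n)$ are linearly independent. Then $\sum_jc_jg(x_j)=0$ with all $c_j\neq0$. We set
\[
I\equiv\{j\colon c_j<0\}\,,\qquad D\equiv\Omega\cup\bigcup_{j\in I}P_j\,,\qquad\Lambda'\equiv\Lambda\cup\{\mu_j\colon j\in I\}\,.
\]
The set $\Lambda'$ is transversal for $D$: it suffices to add to the controls one field supported near a free arc of each disk. We open windows at the points $x_j$, $j\in I$, and we apply Corollary \ref{cor:win}.

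Let $\hat g\equiv(\partial_\nu\hat u_1,\dots,\partial_\nu\hat u_n)$. For $j\notin I$ we have $\hat g(x_j)\to g(x_j)$ as $\eps\to0$. For $j\in I$, let $y_j\in\partial P_j$ be at angular distance $\theta_0$ from $x_j$. Then $y_j$ lies on a free arc, and Proposition \ref{prop:win} (ii) gives
\[
\eps^{-2}\hat g(y_j)\to\tau\,\partial_\nu\cP_\lambda^{P_j}(x_j,y_j)\,g(x_j)\,,
\]
which is a negative multiple of $g(x_j)$. Thus for $\eps$ small the vectors $\hat g(x_j)$, $j\notin I$, and $\hat g(y_j)$, $j\in I$, are balanced. They remain so after rounding. The corresponding points are accessible, since the arms and the disks enclose no region. Finally, the eigenvalues of $H_D$ outside $\Lambda'$ exceed $b$, so that the new pair is admissible.
\end{proof}

\subsection{Raising a multiplicity by one}

\begin{prop}\label{prop:raise}
Let $(\Omega,\Lambda)$ be admissible. Let $\lambda\in\cS$ and $n\equiv\dim E_\lambda(\Omega)<m(\lambda)$. Assume that either $\lambda\in\Lambda$ or $n=0$. Then by a small extension we can obtain an admissible pair $(\Omega',\Lambda')$ such that $\Lambda\cup\{\lambda\}\subseteq\Lambda'$ and $\dim E_\lambda(\Omega')=n+1$.
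\end{prop}

\begin{proof}
By Lemma \ref{lem:bal}, we can assume that there exist accessible points $x_0,\dots,x_n$ such that the vectors $g(x_j)$ are balanced, say $\sum_jc_jg(x_j)=0$ with all $c_j>0$. If $n=0$, we take any accessible point $x_0$ and $c_0=1$.

\smallskip
{\it Step 1: a linear independence property.} Let $\zeta\equiv\sum_jc_j\cP^\Omega_\lambda(x_j,\cdot)$. We claim that the functions \eqref{eq:prod}, together with
\begin{equation}\label{eq:prod2}
\partial_\nu u_1\,\partial_\nu\zeta\,,\ \dots\,,\ \partial_\nu u_n\,\partial_\nu\zeta\,,
\end{equation}
are linearly independent on $\partial\Omega\setminus\{x_0,\dots,x_n\}$. Indeed, let $v\in E_\lambda(\Omega)$ and suppose that $\partial_\nu v\,\partial_\nu\zeta$ is a linear combination of the functions \eqref{eq:prod}. Then it is bounded. By \eqref{eq:Poisson}, $\partial_\nu\zeta$ is not integrable near any $x_j$. Hence $\partial_\nu v(x_j)=0$ for all $j$, and $v=0$ because the vectors $g(x_j)$ span $\R^n$. The remaining coefficients vanish by transversality. Consequently, these functions are already linearly independent on the set $S$ obtained by removing from $\partial\Omega$ sufficiently small closed arcs around the points $x_j$.

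\smallskip
{\it Step 2: the new piece.} A disk with first eigenvalue $\lambda$ has second eigenvalue $K\lambda>b$. We apply Proposition \ref{prop:simple} to this disk, with the transversal set $\{\lambda\}$, a large $M$, and $Z=\,]b,+\infty[\,\setminus\Lambda$. We obtain a smooth domain with first eigenvalue $\lambda$, whose other eigenvalues exceed $b$ and do not belong to $\Lambda$. We translate it into $U$, and we add to it arms in $U$ whose tips touch $\Omega$ along arcs around $x_0,\dots,x_n$ which do not meet $\overline S$. The resulting smooth domain $R$ has the same spectral properties. If $\varphi>0$ is its first eigenfunction, then $\partial_\nu\varphi(x_j)>0$ by Hopf's Lemma.

We set $D\equiv\Omega\cup R$ and $\Lambda'\equiv\Lambda\cup\{\lambda\}$. Then $E_\lambda(D)=E_\lambda(\Omega)\oplus\R\varphi$, and $E_\mu(D)=E_\mu(\Omega)$ for the other $\mu\in\Lambda'$. We take controls for $(\Omega,\Lambda)$ which vanish near $\overline R$, and one control for $(R,\{\lambda\})$ which vanishes near $\overline\Omega$. The map $p\mapsto(T_p^\mu)_{\mu\in\Lambda'}$ is then an isomorphism onto the space of those families of symmetric forms whose entries at $(u_i,\varphi)$, $i=1,\dots,n$, are zero.

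\smallskip
{\it Step 3: the choice of the windows.} We open windows at $x_0,\dots,x_n$. Let $t^*_j\equiv c_j/\partial_\nu\varphi(x_j)$. We fix $t_0=t_0^*$, we take $z=\mu$ in $F^\mu$, and we set $p=\eps^2p'$. By Proposition \ref{prop:win} (i), the family $(\eps^{-2}F^\mu)_{\mu\in\Lambda'}$ converges locally uniformly to an affine function of $(p',t_1,\dots,t_n)$. The entries of the limit at $(u_i,\varphi)$ form the vector
\[
-\tau\sum_{j=0}^nt_j\,\partial_\nu\varphi(x_j)\,g(x_j)\,.
\]
This vector is a bijective function of $(t_1,\dots,t_n)$ and vanishes at $t=t^*$. For fixed $t$, the remaining entries are a bijective function of $p'$. Hence the affine function is bijective and its zero has $t=t^*$.

By Brouwer's Theorem there exist $p_\eps=O(\eps^2)$ and $t_\eps\to t^*$ at which all the forms $F^\mu$ vanish. By Lemma \ref{lem:red} (i), each $\mu\in\Lambda'$ has the same multiplicity in the connected set $G_\eps\equiv\Phi_{p_\eps}(D_{\eps,t_\eps})$ as in $D$. In particular, $\lambda$ has multiplicity $n+1$.

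\smallskip
{\it Step 4: transversality.} Suppose that $\Lambda'$ is not transversal for $G_\eps$ along a sequence $\eps\to0$. By \eqref{eq:Had}, on all free arcs we then have a relation
\[
\sum_{\mu\in\Lambda}\sum_{i\leq j}a^\mu_{ij}\,\partial_\nu\hat u^\mu_i\,\partial_\nu\hat u^\mu_j+a_0(\partial_\nu\hat\varphi)^2+\eps^{-2}\partial_\nu\hat v\,\partial_\nu\hat\varphi=0\,,
\]
where $(u_i^\mu)_i$ is a basis of $E_\mu(\Omega)$ and $v\in E_\lambda(\Omega)$. The coefficients and $v$ depend on $\eps$. We normalize them by $\sum|a^\mu_{ij}|+|a_0|+\|v\|=1$, and we can assume that they converge.

On $S$, Proposition \ref{prop:win} (ii) gives $\eps^{-2}\partial_\nu\hat\varphi\to\tau\partial_\nu\zeta$. In the limit we obtain a linear relation among the functions \eqref{eq:prod} and \eqref{eq:prod2}. By Step 1, the limits of $a^\mu_{ij}$ and of $v$ are zero. On a free arc of $R$, the same proposition now gives $\eps^{-2}\partial_\nu\hat v\to0$, whereas $\partial_\nu\hat\varphi\to\partial_\nu\varphi>0$. Thus $a_0\to0$ as well, which contradicts the normalization.

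Therefore $\Lambda'$ is transversal for $G_\eps$ if $\eps$ is small. The eigenvalues of $H_D$ outside $\Lambda'$ exceed $b$, and rounding yields the required admissible pair.
\end{proof}

\section{Prescription of the whole spectrum}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(s_n)_{n\geq1}$ be a sequence in $\cS$ in which each element of $\cS$ occurs infinitely often, and let $(f_l)_{l\geq1}$ be dense in $L^2(\R^2)$. We construct admissible pairs $(\Omega_n,\Lambda_n)$ with $\rho(\Omega_n)>n$, and we set
\[
V_n\equiv\bigoplus_{\lambda\in\Lambda_n}E_\lambda(\Omega_n)\,.
\]
We start with $\Lambda_1=\{s_1\}$ and a suitably placed disk $\Omega_1$ with first eigenvalue $s_1$. This pair is admissible because $Ks_1>b$.

Given $(\Omega_n,\Lambda_n)$, we choose $M$ in the resolvent set of $H_{\Omega_n}$, larger than $b$, $s_n$, and $\max\Lambda_n$. We take it so large that the functions $f_l1_{\Omega_n}$, $l\leq n$, have $L^2$ distance less than $1/n$ from the spectral subspace of $]0,M[$. Then we perform three small extensions.
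\begin{enumerate}
\item We apply Proposition \ref{prop:simple} with $Z=\cS$, and we include all the eigenvalues below $M$ in the transversal set. The new pair is admissible, and $s_n$ either belongs to the transversal set or is not an eigenvalue.
\item If the multiplicity of $s_n$ is less than $m(s_n)$, we raise it by Proposition \ref{prop:raise}.
\item We add an arm which reaches outside $\overline{B_{n+1}}$.
\end{enumerate}
We obtain an admissible pair $(\Omega_{n+1},\Lambda_{n+1})$ with $\Lambda_n\subseteq\Lambda_{n+1}$ and
\[
\Omega_{n+1}=\Phi_n(\Omega_n^+)\,,\qquad\Omega_n\subseteq\Omega_n^+\,,\qquad\Omega_n^+\cap B_n=\Omega_n\cap B_n\,.
\]
Let $\mathcal J_n\colon V_n\to V_{n+1}$ be the linear map which projects each $E_\lambda(\Omega_n)$ orthogonally into $E_\lambda(\Omega_{n+1})$. We take the extensions so small that the following conditions hold:
\begin{itemize}
\item[(i)] $\|\mathcal J_nu-u\|_{L^2}\leq2^{-n-2}\|u\|_{L^2}$ for all $u\in V_n$;
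\item[(ii)] the functions $f_l1_{\Omega_n}$, $l\leq n$, have $L^2$ distance less than $2/n$ from $V_{n+1}$;
\item[(iii)] for all $l\leq n$, the maps $\Phi_n\circ\dots\circ\Phi_l$ and $\Phi_{n-1}\circ\dots\circ\Phi_l$ differ by less than $2^{-n-2}$ in $C^n$, where the empty composition is the identity.
\end{itemize}
By (i), the multiplicity of an element of $\Lambda_n$ never decreases afterwards. By the second extension and by admissibility, each $\lambda\in\cS$ belongs to $\Lambda_n$ for $n$ large and
\begin{equation}\label{eq:dim}
\lim_{n\to\infty}\dim E_\lambda(\Omega_n)=m(\lambda)\,.
\end{equation}

We now define the domain. By (iii), the limit $\Psi_n\equiv\lim_{l\to\infty}\Phi_l\circ\dots\circ\Phi_n$ exists in $C^\infty$ and $\|\Psi_n-\id\|_{C^1}\leq2^{-n-1}$. Hence $\Psi_n$ is a diffeomorphism of $\R^2$. Since $\Psi_{n+1}(\Omega_{n+1})=\Psi_n(\Omega_n^+)$, the smooth domains $\Psi_n(\Omega_n)$ increase with $n$. Their union $\Omega$ is open and connected, and it coincides with $\Psi_n(\Omega_n)$ in $B_{n-1}$. In particular, its boundary is of class $C^\infty$. Moreover, each compact subset of $\Omega$ lies in $\Omega_n$ for $n$ large, and $1_{\Omega_n}\to1_\Omega$ almost everywhere.

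By (i), the limit $\mathcal I_n\equiv\lim_{l\to\infty}\mathcal J_l\cdots\mathcal J_n$ exists as a map from $V_n$ to $L^2(\R^2)$, and
\begin{equation}\label{eq:I}
\|\mathcal I_nu-u\|_{L^2}\leq2^{-n}\|u\|_{L^2}\qquad\forall u\in V_n\,.
\end{equation}
Let $\lambda\in\Lambda_n$, $u\in E_\lambda(\Omega_n)$, and $u_l\equiv\mathcal J_{l-1}\cdots\mathcal J_nu\in E_\lambda(\Omega_l)$. The functions $u_l$ are bounded in $H^1$. Thus the functions $u_l\circ\Psi_l^{-1}\in H^1_0(\Omega)$ converge weakly in $H^1$ to $\mathcal I_nu$, which therefore belongs to $H^1_0(\Omega)$. By passing to the limit in $-\Delta u_l=\lambda u_l$ on compact subsets of $\Omega$, we find that $\mathcal I_nu\in E_\lambda(\Omega)$.

Since $\mathcal I_n=\mathcal I_{n+1}\mathcal J_n$, the spaces $\mathcal I_nE_\lambda(\Omega_n)$ increase with $n$. Let $\mathcal E_\lambda\subseteq E_\lambda(\Omega)$ be the closure of their union. By \eqref{eq:dim} and \eqref{eq:I}, we have $\dim\mathcal E_\lambda=m(\lambda)$. By (ii) and \eqref{eq:I}, each function $f_l1_\Omega$ belongs to the closed linear span of the spaces $\mathcal E_\lambda$. Hence
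\[
L^2(\Omega)=\bigoplus_{\lambda\in\cS}\mathcal E_\lambda\,,
\]
and $H_\Omega$ is unitarily equivalent to $A$.
\end{proof}

\begin{prop}\label{prop:sharp}
Theorem \ref{thm:main} becomes false if in \eqref{H1} the constant $K$ is replaced by any $K'>K$.
\end{prop}

\begin{proof}
Let $K<b<K'$, and let $A$ have simple eigenvalues at $1$ and at the rational points of $[b,+\infty[$. Then $A$ satisfies \eqref{H2} and the modified form of \eqref{H1}. Suppose that $H_\Omega$ is unitarily equivalent to $A$ for a connected $\Omega$. Then the first two min-max values of $H_\Omega$ are $1$ and $b$. Let $(\Omega_n)$ be an increasing sequence of smooth domains with union $\Omega$. By the density of $C^\infty_c(\Omega)$ in $H^1_0(\Omega)$, we have $\lambda_1(\Omega_n)\to1$ and $\lambda_2(\Omega_n)\to b$. This contradicts \eqref{eq:PPW}.
\end{proof}

\begin{rem}
Assumption \eqref{H2} cannot be omitted, since a lowest eigenvalue is simple. We do not claim that it is the weakest possible assumption for eigenvalues of finite multiplicity. We also note that raising a multiplicity from $n$ to $n+1$ creates $n$ holes, so that our proof does not decide which multiplicities occur for simply connected domains.
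\end{rem}

\end{document}
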